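\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\ep}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\ol}{\overline}
\newcommand{\Fac}{\operatorname{Fac}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\J}{{\mathcal J}}
\newcommand{\cc}{{\mathfrak c}}

\begin{document}

\title{The number of closed ideals of operators on $(\oplus \ell^q(n))_{\ell^p}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Z=(\oplus \ell^q(n))_{\ell^p}$, $1\leq p,q\leq\infty$, where $p=\infty$ stands for the $c_0$-sum. The Banach algebra $L(Z)$ is shown to have a unique maximal ideal and, unless $q=2$ or $q=p$, exactly $2^\cc$ closed ideals. This applies to $(\oplus \ell^\infty(n))_{\ell^1}$ and $(\oplus \ell^1(n))_{c_0}$, and gives a negative answer to a problem of Laustsen, Odell, Schlumprecht and Zs\'{a}k \cite{LOSZ}.
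\end{abstract}

\maketitle

The spaces $Z_{p,q}=(\oplus \ell^q(n))_{\ell^p}$, $1\leq p,q\leq\infty$, with the sum taken in the sense of $c_0$ when $p=\infty$, are basic test cases for the study of closed ideals in the algebra $L(E)$ of operators on a Banach space $E$. If $q=p$, or if $q=2$ and $1<p<\infty$, then $Z_{p,q}$ is isomorphic to $\ell^p$ or $c_0$ \cite{P}, and there are three closed ideals, counting $\{0\}$ and the whole algebra \cite{C,GMF}. There are four for $Z_{\infty,2}$ \cite{LLR} and for $Z_{1,2}$ \cite{LSZ}. Uniqueness of the maximal ideal was proved by Laustsen, Odell, Schlumprecht and Zs\'{a}k \cite{LOSZ} for $Z_{\infty,1}$, by Leung \cite{Le} for $Z_{1,\infty}$, and by Kania and Laustsen \cite{KL} for $Z_{p,\infty}$ and $Z_{p,1}$, $1<p<\infty$. It was left open in \cite{LOSZ} whether $L(Z_{\infty,1})$ has just four closed ideals. In this note we determine the number of closed ideals for all $p$ and $q$. Outside the cases with three or four listed above, it is $2^\cc$, where $\cc$ is the cardinality of the continuum. The maximal ideal is always unique. See Theorem \ref{main}.

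The general plan is that of Johnson and Schechtman \cite{JS}, who obtained $2^\cc$ closed ideals in $L(L^p)$, $1<p\neq2<\infty$, from an operator that factors well through Hilbert space on subspaces of small dimension, but not globally. We separate ideals by means of a sequence of functionals, as Freeman, Schlumprecht and Zs\'{a}k do in \cite{FSZ}. The new ingredient is the family of operators $U_n$ below, which is available also for $q=\infty$. The operator in \cite{JS} stays non-Hilbertian under perturbation because it is bounded below on non-Hilbertian subspaces. We use symmetry instead: every operator can be averaged to a multiple of $U_n$.

The scalar field $\K$ is real or complex. Dual spaces, adjoints and conjugate exponents are marked with a prime. We write $(\oplus E_n)_p$ for an $\ell^p$-sum, or a $c_0$-sum if $p=\infty$, and call it a $p$-sum. On such a sum, $J_n$ and $P_n$ are the $n$th coordinate embedding and coordinate map, and $Q_r=\sum_{n\leq r}J_nP_n$. The set of operators on $E$ that factor through a space $X$ is $\G_X(E)$. The identities $1_{\ell^q(n)}$ {\em factor through $T$ uniformly} if $1_{\ell^q(n)}=B_nTA_n$ with $\sup_n\|A_n\|\,\|B_n\|<\infty$. Let $\M_q(E)$ consist of the operators $T\in L(E)$ for which this fails.

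We deal with the maximal ideal first. The next two arguments are of a standard kind; compare \cite{KL,LLR,Le}.

\begin{lem}\label{sum}
For every Banach space $E$ and $1\leq q\leq\infty$, $\M_q(E)$ is a two-sided ideal in $L(E)$.
\end{lem}

\begin{proof}
Only closure under addition needs proof. Suppose that $1_{\ell^q(N)}=B_N(S+T)A_N$ and $\|A_N\|\,\|B_N\|\leq C$ for all $N$. After interchanging $S$ and $T$ if necessary, there are infinitely many $N$ for which the matrix $(R_{ij})$ of $R=B_NSA_N$ satisfies $|R_{ii}|\geq 1/2$ on a set $D$ of at least $N/2$ indices. If $q\leq2$, every column of $R$ has Euclidean norm at most $C\|S\|$. If $q\geq2$, every row does. Hence $\sum_{i,j}|R_{ij}|\leq C\|S\|N^{3/2}$.

Fix $n$. The average, over the $n$-element subsets $D_0$ of $D$, of $\sum_{i,j\in D_0,\,i\neq j}|R_{ij}|$ is at most $n^2C\|S\|N^{3/2}/(|D|(|D|-1))$. For large $N$, one of these sums is therefore at most $1/4$. The compression of $R$ to the corresponding $\ell^q(D_0)$ is within $1/4$ of its diagonal, so it has an inverse of norm at most $4$. Thus $1_{\ell^q(n)}$ factors through $S$ with constant $4C$, and $S\notin\M_q(E)$.
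\end{proof}

\begin{prop}\label{hump}
Let $1\leq p,q\leq\infty$ and $E=(\oplus E_n)_p$, where each $E_n$ is finite dimensional. If $T\in L(E)\setminus\M_q(E)$, then the identity of $Z_{p,q}$ factors through $T$.
\end{prop}

\begin{proof}
Assume that $\|T\|\leq1$. There is a constant $C$ such that for each $N$ we can write $1_{\ell^q(N)}=BTA$ with $\|A\|\leq1$ and $\|B\|\leq C$. We claim that, given $n$, $r$ and $\delta>0$, there is a factorization $1_{\ell^q(n)}=B_nTA_n$ with
\[ \|A_n\|\leq2,\quad \|B_n\|\leq C,\quad \|Q_rA_n\|\leq\delta,\quad \|Q_rTA_n\|\leq\delta. \]
Indeed, the pairs $(Q_rAe_i,Q_rTAe_i)$, $i\leq N$, lie in a compact set that does not depend on $N$. For large $N$ there are thus distinct indices $i_1,j_1,\dots,i_n,j_n$ such that $Q_rA(e_{i_k}-e_{j_k})$ and $Q_rTA(e_{i_k}-e_{j_k})$ have norm at most $\delta/n$ for all $k$. Put $A_ne_k=A(e_{i_k}-e_{j_k})$ and $B_ny=((By)(i_k))_{k=1}^n$. This proves the claim.

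Let $\delta_n=2^{-n}/(7C)$ and $r_0=0$. Inductively, take $A_n$ and $B_n$ from the claim with $r=r_{n-1}$ and $\delta=\delta_n$, and then take $r_n>r_{n-1}$ so that $(1-Q_{r_n})A_n$ and $(1-Q_{r_n})TA_n$ have norm at most $\delta_n$. With $\Pi_n=Q_{r_n}-Q_{r_{n-1}}$, we have
\[ \|A_n-\Pi_nA_n\|\leq2\delta_n,\qquad \|TA_n-\Pi_nTA_n\|\leq2\delta_n. \]
Define $S:Z_{p,q}\to E$ and $R:E\to Z_{p,q}$ by $S(x_n)=\sum\Pi_nA_nx_n$ and $Ry=(B_n\Pi_ny)$. Then $\|S\|\leq2$, $\|R\|\leq C$ and $\|TSJ_n-\Pi_nTA_n\|\leq4\delta_n$. Also, $R\Pi_nTA_n=J_nB_n\Pi_nTA_n$ is within $2C\delta_n$ of $J_n$. It follows that
\[ \|RTS-1\|\leq\sum_n\|RTSJ_n-J_n\|\leq 6C\sum_n\delta_n<1. \]
Hence $RTS$ is invertible.
\end{proof}

For an operator $U$ between finite dimensional spaces, let $\Fac_p(U)$ be the infimum of $\|A\|\,\|B\|$ over all factorizations $U=BA$ through a finite $p$-sum of finite dimensional Hilbert spaces. This is a norm. To add factorizations $B_iA_i$ with $\|A_i\|\,\|B_i\|=t_i$, rescale so that $\|A_i\|=t_i^{1/p}$ and $\|B_i\|=t_i^{1/p'}$, and take the $p$-sum of the intermediate spaces. Clearly $\Fac_p(BUA)\leq\|B\|\Fac_p(U)\|A\|$ and $\Fac_{p'}(U')=\Fac_p(U)$. For a diagonal operator between finite $p$-sums,
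\begin{equation}\label{diag}
\Fac_p(\oplus_m U_m)\leq\max_m\Fac_p(U_m).
\end{equation}
Below, $(\sigma_i)$ is a sequence of independent random signs, independent of all other random variables. For cotype, Khintchine's inequality and John's theorem we refer to \cite{DJT}.

\begin{lem}\label{growth}
Suppose that $2<q\leq\infty$, $1\leq p\leq\infty$ and $p\neq q$. There are $c,\al>0$ such that $\Fac_p(1_{\ell^q(K)})\geq cK^\al$ for all $K$.
\end{lem}

\begin{proof}
Let $1_{\ell^q(K)}=BA$ be a factorization through a finite $p$-sum $H=(\oplus_tH_t)_p$ of Hilbert spaces, with $\|A\|=1$. Put $a_i=Ae_i\in H$ and $b_i=B'e_i'\in H'$, so that $\langle a_i,b_i\rangle=1$.

If $p<q$, then $H$ has cotype $r=\max\{p,2\}<q$ with a constant $C$ depending only on $p$. Since $\|a_i\|\geq1/\|B\|$, we get $K^{1/r}/\|B\|\leq CK^{1/q}$, as required.

Now let $q<p$. Fix $2<r<q$ and put $\theta=2/r$. Denote the components of $a_i$ and $b_i$ by $a_i(t)$ and $b_i(t)$, and set
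\[ \varphi_s(t)=\bigl\|(\|a_i(t)\|)_{i=1}^K\bigr\|_{s},\qquad \psi(t)=\bigl\|(\|b_i(t)\|)_{i=1}^K\bigr\|_{r'}. \]
By H\"older's inequality, $K=\sum_i\langle a_i,b_i\rangle\leq\|\varphi_r\|_p\|\psi\|_{p'}$. Since $\varphi_2(t)^2=\E\|\sum\sigma_ia_i(t)\|^2$ and $p\geq2$, we have $\|\varphi_2\|_p^2\leq\E\|\sum\sigma_ia_i\|^2\leq K^{2/q}$. Also $\|\varphi_\infty\|_p\leq\|\varphi_p\|_p\leq K^{1/p}$. From $\varphi_r\leq\varphi_2^\theta\varphi_\infty^{1-\theta}$ we obtain
\[ \|\varphi_r\|_p\leq K^{\theta/q+(1-\theta)/p}. \]
Let $\eta_1,\dots,\eta_K$ be independent positive random variables with distribution function $x\mapsto\exp(-x^{-r'})$. Then $\max_i\eta_i\|b_i(t)\|$ is distributed as $\psi(t)\eta_1$, and $\E\eta_1^{q'}<\infty$ because $q'<r'$. Hence $\psi(t)\,\E\eta_1\leq\E\|\sum\sigma_i\eta_ib_i(t)\|$, and
\[ \|\psi\|_{p'}\,\E\eta_1\leq\E\Bigl\|\sum\sigma_i\eta_ib_i\Bigr\|\leq\|B\|\,\E\Bigl(\sum\eta_i^{q'}\Bigr)^{1/q'}\leq\|B\|\,(K\,\E\eta_1^{q'})^{1/q'}. \]
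Combining the estimates gives $\|B\|\geq cK^\al$ with $\al=(1-\theta)(1/q-1/p)$.
\end{proof}

The next lemma is a known form of Rosenthal's inequality \cite{R}. The dependence on $r$ matters here, so we include the short proof.

\begin{lem}\label{ros}
Let $\xi_1,\dots,\xi_N$ be bounded, independent, symmetric scalar random variables. For $2\leq r<\infty$,
\[ \Bigl\|\sum\xi_l\Bigr\|_r\leq\sqrt r\Bigl(\sum\|\xi_l\|_2^2\Bigr)^{1/2}+2r\Bigl(\sum\|\xi_l\|_r^r\Bigr)^{1/r}. \]
\end{lem}

\begin{proof}
Recall Khintchine's inequality $\|\sum\sigma_lc_l\|_s\leq\sqrt s\,(\sum|c_l|^2)^{1/2}$, $s\geq1$. Put $\Sigma=\sum|\xi_l|^2$, $v=\E\Sigma$, $x=\|\Sigma^{1/2}\|_r$ and $m=\|\max_l|\xi_l|\|_r$. By symmetry, $\|\sum\xi_l\|_r\leq\sqrt r\,x$. Symmetrization and the inequalities of Khintchine and Cauchy--Schwarz give
\[ x^2-v\leq\|\Sigma-v\|_{r/2}\leq2\Bigl\|\sum\sigma_l|\xi_l|^2\Bigr\|_{r/2}\leq\sqrt{2r}\,\bigl\|\Sigma^{1/2}\max_l|\xi_l|\bigr\|_{r/2}\leq\sqrt{2r}\,mx. \]
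Thus $x\leq\sqrt v+\sqrt{2r}\,m$. Finally, $m^r\leq\sum\|\xi_l\|_r^r$.
\end{proof}

We now construct the operators. For the next two lemmas, assume that $2<q\leq\infty$ and $p\neq q$. Set $u=q$ if $q<\infty$ and $u=p$ if $q=\infty$, so that $u$ is finite. Given $n\in\N$, let
\[ K=4^n,\qquad N=n^2. \]
Let $\Gamma$ be the group of $K\times K$ signed permutation matrices. Give $\Omega=\Gamma^N$ the uniform probability, and write its points as $W=(W_1,\dots,W_N)$. For $x\in\K^K$ and $a=(a_1,\dots,a_N)\in(\K^K)^N$ we use the normalized norms
\[ |x|_s=\Bigl(\frac1K\sum_{h=1}^K|x(h)|^s\Bigr)^{1/s},\qquad \|a\|_s=\Bigl(\frac1N\sum_{l=1}^N|a_l|_s^s\Bigr)^{1/s}, \]
with maxima if $s=\infty$. Let $X_n$ be $(\K^K)^N$ with the norm $\|\cdot\|_q$. Let $Y_n$ be the space of functions $f:\Omega\to\K^K$ with the norm $(\E|f(W)|_q^u)^{1/u}$. Then $X_n$ is isometric to $\ell^q(NK)$. The space $Y_n$ is isometric to $\ell^q(K|\Omega|)$ if $q<\infty$, and to a finite $p$-sum of copies of $\ell^\infty(K)$ if $q=\infty$. Define $U_n:X_n\to Y_n$ by
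\[ (U_na)(W)=\frac1{\kappa_n}\sum_{l=1}^NW_la_l,\qquad \kappa_n=\begin{cases}n&\text{if }q<\infty,\\ n^{3/2}&\text{if }q=\infty.\end{cases} \]
For $q<\infty$, this is in essence a formal identity into a finite dimensional Rosenthal space. Such spaces were used to build ideals in \cite{SZ}, and later in \cite{FSZ,JS}.

\begin{lem}\label{est}
There are a constant $C$ and positive numbers $\ep_n\to0$ such that, for all large $n$,
\[ \|U_n\|\geq1/4\quad\text{and}\quad\|U_na\|\leq C\|a\|_2+\ep_n\|a\|_q,\quad a\in X_n. \]
Moreover, $\Fac_p(U_n)\to\infty$.
\end{lem}

\begin{proof}
For a fixed $h$, the variables $\xi_l=(W_la_l)(h)$ are independent and symmetric, and $\|\xi_l\|_s=|a_l|_s$. Apply Lemma \ref{ros} and average the $r$th powers over $h$. For $2\leq r<\infty$, this gives
\[ \Bigl(\E\Bigl|\sum_lW_la_l\Bigr|_r^r\Bigr)^{1/r}\leq n\sqrt r\,\|a\|_2+2rn^{2/r}\|a\|_r. \]
If $q<\infty$, take $r=q$ to get the upper estimate with $C=\sqrt q$ and $\ep_n=2qn^{2/q-1}$. If $q=\infty$, take $r=n\geq\max\{p,2\}$. Since $|x|_\infty\leq K^{1/n}|x|_n=4|x|_n$, the upper estimate holds with $C=4$ and $\ep_n=8n^{2/n-1/2}$.

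Next, let all coordinates of $a$ be $1$. Then $\|a\|_q=1$, and the $NK$ variables $(W_la_l)(h)$ are independent random signs. If $q<\infty$, then $\|U_na\|\geq n^{-1}(\E|\sum W_la_l|_2^2)^{1/2}=1$. Suppose that $q=\infty$. By the central limit theorem, for large $n$ a sum of $n$ random signs is at least $\sqrt n/2$ with probability at least $1/4$. So a sum of $n^2$ random signs is at least $n^{3/2}/2$ with probability at least $4^{-n}=1/K$. Therefore $|(U_na)(W)|_\infty\geq1/2$ with probability at least $1-(1-1/K)^K\geq1/2$, and $\|U_na\|\geq1/4$.

Finally, $x\mapsto(x,0,\dots,0)$ is a contraction from $(\K^K,|\cdot|_q)$ into $X_n$, and $f\mapsto\E\,W_1^{-1}f(W)$ is a contraction from $Y_n$ into $(\K^K,|\cdot|_q)$. Composing $U_n$ with these two maps gives $\kappa_n^{-1}$ times the identity. By Lemma \ref{growth}, $\Fac_p(U_n)\geq cn^{-3/2}4^{\al n}$.
\end{proof}

The following lemma uses the classical device of averaging over isometries, as in \cite{GG}.

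\begin{lem}\label{rigid}
There is a linear functional $\lambda_n$ on $L(X_n,Y_n)$ such that $\lambda_n(U_n)=1$ and, for all $S\in L(X_n,Y_n)$,
\[ |\lambda_n(S)|\,\|U_n\|\leq\|S\|,\qquad |\lambda_n(S)|\Fac_p(U_n)\leq\Fac_p(S). \]
\end{lem}

\begin{proof}
Let $R\in\Omega$, $R_0\in\Gamma$ and a permutation $\pi$ of $\{1,\dots,N\}$ be uniformly distributed. Define linear maps $\Phi_1,\Phi_2,\Phi_3$ on $L(X_n,Y_n)$ by
\begin{align*}
(\Phi_1(S)a)(W)&=\E_R\,[S(R_1a_1,\dots,R_Na_N)](W_1R_1^{-1},\dots,W_NR_N^{-1}),\\
(\Phi_2(S)a)(W)&=\E_{R_0}\,R_0^{-1}[Sa](R_0W_1,\dots,R_0W_N),\\
(\Phi_3(S)a)(W)&=\E_\pi\,[S(a_{\pi(1)},\dots,a_{\pi(N)})](W_{\pi(1)},\dots,W_{\pi(N)}).
\end{align*}
Each $\Phi_j$ fixes $U_n$. Each is an average of maps $S\mapsto BSA$, where $A$ and $B$ are isometries of $X_n$ and $Y_n$. So it increases neither the operator norm nor $\Fac_p$.

The change of variables $R_l\mapsto R_lW_l$ shows that
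\[ (\Phi_1(S)a)(W)=\E_R\,[S(R_1W_1a_1,\dots,R_NW_Na_N)](R_1^{-1},\dots,R_N^{-1}). \]
The right side is a fixed linear function of $(W_1a_1,\dots,W_Na_N)$. Thus it equals $\sum_lD_lW_la_l$ for some $K\times K$ matrices $D_l$ that depend only on $S$. Applying $\Phi_2$ replaces $D_l$ by $\E R_0^{-1}D_lR_0$, which is the scalar $d_l=K^{-1}\operatorname{tr}D_l$. Applying $\Phi_3$ then replaces each $d_l$ by the mean of $d_1,\dots,d_N$. Hence $\Phi_3\Phi_2\Phi_1(S)=\lambda_n(S)U_n$ for a scalar $\lambda_n(S)$, and $\lambda_n$ has the stated properties.
\end{proof}

The assumption $q>2$ is now dropped. Given operators $V_m:F_m\to G_m$ and $I\subseteq\N$, let $V_I$ be the diagonal operator from $(\oplus_{m\in I}F_m)_p$ to $(\oplus_{m\in I}G_m)_p$ with entries $V_m$.

\begin{prop}\label{select}
Let $1\leq p,q\leq\infty$ and $q\notin\{2,p\}$. There are spaces $F_n$ and $G_n$, each a finite $p$-sum of spaces $\ell^q(k)$, norm one operators $V_n:F_n\to G_n$, and linear functionals $\mu_n$ on $L(F_n,G_n)$ with the following properties.
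\begin{enumerate}
\item[(a)] $\mu_n(V_n)=1$, and $|\mu_n(S)|\leq\min\{\|S\|,\Fac_p(S)/n\}$ for all $S$.
\item[(b)] If $I$ is finite and $n\notin I$, then $|\mu_n(BV_IA)|\leq\|A\|\,\|B\|/n$ for all operators $A:F_n\to(\oplus_{m\in I}F_m)_p$ and $B:(\oplus_{m\in I}G_m)_p\to G_n$.
\end{enumerate}
\end{prop}

\begin{proof}
The statement passes from $(p,q)$ to $(p',q')$ if we replace $V_n$ by $V_n'$ and $\mu_n$ by $S\mapsto\mu_n(S')$. So we may assume that $q>2$. Consider only those $k$ for which the estimates of Lemma \ref{est} hold, and put $\widetilde U_k=U_k/\|U_k\|$. The norms $\|U_k\|$ are bounded, so $\Fac_p(\widetilde U_k)\to\infty$.

Let $M$ be a $d$-dimensional subspace of $X_k$. By John's theorem, there is a Hilbertian norm $\rho$ on $M$ with $\|a\|_q\leq\rho(a)\leq\sqrt d\,\|a\|_q$. The norm $\nu(a)=(C^2\|a\|_2^2+\ep_k^2\rho(a)^2)^{1/2}$ is also Hilbertian. For $a\in M$, we have $\nu(a)\leq(C+\ep_k\sqrt d)\|a\|_q$ and, by Lemma \ref{est}, $\|\widetilde U_ka\|\leq4\sqrt2\,\nu(a)$. Therefore
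\begin{equation}\label{local}
\Fac_p(\widetilde U_k|_M)\leq6(C+\ep_k\sqrt d).
\end{equation}

Choose $k_1<k_2<\cdots$ inductively so that $F_n=X_{k_n}$, $G_n=Y_{k_n}$ and $V_n=\widetilde U_{k_n}$ satisfy
\[ \ep_{k_n}^2\dim F_m\leq1\quad(m<n),\qquad \Fac_p(V_n)\geq ng_n, \]
where $g_n=\max\{6(C+1),\Fac_p(V_1),\dots,\Fac_p(V_{n-1})\}$. Put $\mu_n=\|U_{k_n}\|\lambda_{k_n}$. By Lemma \ref{rigid}, $\mu_n(V_n)=1$, $|\mu_n(S)|\leq\|S\|$, and
\begin{equation}\label{mu}
|\mu_n(S)|\leq\frac{\Fac_p(S)}{\Fac_p(V_n)}\leq\frac{\Fac_p(S)}{ng_n}.
\end{equation}
This proves (a). In (b), $A$ maps into $(\oplus_{m\in I}M_m)_p$, where $M_m=P_mA(F_n)$ has dimension at most $\dim F_n$. We have $\Fac_p(V_m|_{M_m})\leq g_n$ for all $m\in I$. For $m<n$ this holds by the definition of $g_n$, and for $m>n$ it follows from (\ref{local}). By (\ref{diag}), $\Fac_p(BV_IA)\leq g_n\|A\|\,\|B\|$. Now apply (\ref{mu}).
\end{proof}

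\begin{thm}\label{many}
Let $1\leq p,q\leq\infty$ and $q\notin\{2,p\}$. Suppose that a Banach space $E$ has a complemented subspace isomorphic to $Z_{p,q}$. Then there are proper closed ideals $\J_D$ of $L(E)$, $D\subseteq\R$, all containing $\G_{Z_{p,2}}(E)$, such that $\J_{D_1}\subseteq\J_{D_2}$ if and only if $D_1\subseteq D_2$.
\end{thm}

\begin{proof}
Use the notation of Proposition \ref{select}, and let $F=(\oplus F_n)_p$ and $G=(\oplus G_n)_p$. Both are $p$-sums of spaces $\ell^q(k)$. By placing these in distinct summands of $Z_{p,q}$, we see that $F$ and $G$ are isometric to complemented subspaces of $Z_{p,q}$. Fix operators $i_F:F\to E$ and $i_G:G\to E$ with left inverses $\pi_F$ and $\pi_G$. Regard each $V_I$ as an operator from $F$ to $G$ that vanishes on the summands outside $I$. Define
\[ T_I=i_GV_I\pi_F,\qquad \Lambda_n(T)=\mu_n(P_n\pi_GTi_FJ_n),\quad T\in L(E). \]
The functionals $\Lambda_n$ are uniformly bounded, and $\Lambda_n(T_I)=1$ for $n\in I$.

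Let $A,B\in L(E)$. Since $F_n$ is finite dimensional, $V_{I\cap[1,r]}\pi_FAi_FJ_n$ converges in norm to $V_I\pi_FAi_FJ_n$ as $r\to\infty$. So Proposition \ref{select}(b) gives
\begin{equation}\label{off}
|\Lambda_n(BT_IA)|\leq C_0\|A\|\,\|B\|/n\quad\text{if }n\notin I,
\end{equation}
where $C_0=\|i_F\|\,\|\pi_F\|\,\|i_G\|\,\|\pi_G\|$. Similarly, suppose that $T=RS$ factors through $Z_{p,2}$. The range of $Q_r$ in $Z_{p,2}$ is a finite $p$-sum of Hilbert spaces. Applying Proposition \ref{select}(a) with $RQ_rS$ in place of $T$ and letting $r\to\infty$, we obtain
\begin{equation}\label{hilb}
|\Lambda_n(BTA)|\leq\|\pi_G\|\,\|i_F\|\,\|A\|\,\|B\|\,\|R\|\,\|S\|/n.
\end{equation}

Let $(I_t)_{t\in\R}$ be infinite subsets of $\N$ with pairwise finite intersections. For $D\subseteq\R$, let $\I_D$ consist of the subsets of $\N$ that can be covered by a finite set together with finitely many sets $I_t$, $t\in D$. Then $I_t\in\I_D$ if and only if $t\in D$, and $\N\notin\I_D$. Let $\J_D$ be the set of all $T\in L(E)$ such that
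\[ \{n:|\Lambda_n(BTA)|>\delta\}\in\I_D\quad\text{for all }A,B\in L(E)\text{ and }\delta>0. \]
The family $\I_D$ is closed under subsets and finite unions, so $\J_D$ is a two-sided ideal. It is closed because the $\Lambda_n$ are uniformly bounded, and it contains $\G_{Z_{p,2}}(E)$ by (\ref{hilb}). If $I\in\I_D$, then $T_I\in\J_D$ by (\ref{off}). The converse follows on taking $A=B=1_E$ and $\delta=1/2$. In particular, $T_\N\notin\J_D$, and $T_{I_t}\in\J_D$ if and only if $t\in D$. Since $\J_D$ increases with $D$, the theorem follows.
\end{proof}

The main result can now be assembled.

\begin{thm}\label{main}
Let $1\leq p,q\leq\infty$ and $Z=Z_{p,q}$. Then $1_Z$ factors through every operator in $L(Z)\setminus\M_q(Z)$, and $\M_q(Z)$ is the unique maximal ideal of $L(Z)$. The number of closed ideals of $L(Z)$ is
\[ \begin{cases}3&\text{if $q=p$, or if $q=2$ and $1<p<\infty$,}\\ 4&\text{if $q=2$ and $p\in\{1,\infty\}$,}\\ 2^\cc&\text{in all other cases.}\end{cases} \]
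In the last case, the power set of $\R$ is order isomorphic to a family of closed ideals lying between $\ol{\G_{Z_{p,2}}(Z)}$ and $\M_q(Z)$.
\end{thm}

\begin{proof}
The first assertion is Proposition \ref{hump}. It shows that every proper ideal is contained in $\M_q(Z)$. By Lemma \ref{sum}, $\M_q(Z)$ is an ideal, and clearly $1_Z\notin\M_q(Z)$. So it is the unique maximal ideal. The values $3$ and $4$ are the results of \cite{GMF,P} and \cite{LLR,LSZ} quoted at the beginning. In all other cases $q\notin\{2,p\}$, and Theorem \ref{many} provides the required family of $2^\cc$ closed ideals. There cannot be more, since $Z$ is separable and hence $L(Z)$ has cardinality $\cc$.
\end{proof}

\begin{cor}
Let $1\leq p\leq\infty$ and $E=(\oplus E_n)_p$, where each $E_n$ is finite dimensional. If $1_{\ell^q(n)}$ factor through $1_E$ uniformly for some $q\notin\{2,p\}$, then $L(E)$ has exactly $2^\cc$ closed ideals. This holds, in particular, if $p<\infty$ and $E$ does not have finite cotype.
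\end{cor}

\begin{proof}
By Proposition \ref{hump} with $T=1_E$, the separable space $E$ contains a complemented copy of $Z_{p,q}$. Apply Theorem \ref{many}. A space without finite cotype contains the spaces $\ell^\infty(n)$ uniformly \cite{MP}, and these copies are uniformly complemented by injectivity.
\end{proof}

\noindent{\bf Remark.} For $E=(\oplus\ell^\infty(n))_{\ell^1}$, Leung \cite{Le} describes the maximal ideal as the injective hull $\G^i_{\ell^1}(E)$ of the closure of the operators that factor through $\ell^1$. Since $\ell^1$ is complemented in $Z_{1,2}$, Theorem \ref{main} shows that $2^\cc$ closed ideals lie between $\ol{\G_{\ell^1}(E)}$ and this hull. Likewise, for $X=(\oplus\ell^1(n))_{c_0}$, there are $2^\cc$ closed ideals between $\ol{\G_{c_0}(X)}$ and its surjective hull, which is the maximal ideal found in \cite{LOSZ}.

The Problem in the introduction of \cite{LOSZ} concerns a uniformly bounded sequence of operators from $\ell^\infty(m;\ell^1(m))$ into $L^1$. It asks whether either the identities $1_{\ell^1(k)}$ factor uniformly through the sequence, or the sequence factors uniformly approximately through the spaces $\ell^\infty(k)$. The operators $V_n$ for $(p,q)=(\infty,1)$ give a counterexample. Here $F_n$ is $1$-complemented in some $\ell^\infty(m;\ell^1(m))$, and $G_n=X_{k_n}'$ is $1$-complemented in $L^1$. In the proof of Theorem \ref{many} with $E=X$, we may take for one of the $I_t$ the set $I$ of even integers, or equally its complement. So $T_I$ and $T_{\N\setminus I}$ each lie in a proper ideal, and their sum $T_\N$ lies in $\M_1(X)$. This rules out the first alternative. If $\|V_n-S\|\leq1/2$, then $|\mu_n(S)|\geq1/2$ and hence $\Fac_\infty(S)\geq n/2$. This rules out the second, even if the spaces $\ell^\infty(k)$ are replaced by finite $\ell^\infty$-sums of Hilbert spaces.

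\end{document}
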